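\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\E}{\mathsf{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Rates of Convergence for\\ Distributed Rate Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Distributed Rate Splitting, each of $M$ uncoordinated users creates $L$ virtual users, which the receiver decodes successively with single-user decoders. Cao and Yeh showed that the optimal power split approaches the maximum equal rate point of the Gaussian multiple-access channel with a gap $\Theta(1/L)$. We reduce this gap to $\exp(-\Omega(\sqrt L))$, for every number of users and every signal-to-noise ratio. Each user draws a random label and splits its signal symbol by symbol, using a fixed finite set of non-Gaussian layers. We prove that no finite set of layers improves the order $\sqrt L$ of the exponent. For symmetric discrete memoryless channels, an explicit switching mechanism gives a gap $O(1/L^2)$. This order is optimal for switching on nondegenerate channels, for Gaussian power splitting, and for all symbolwise splitting on the binary adder channel. Splitting blocks of a fixed length restores the gap $\exp(-\Omega(\sqrt L))$ on nondegenerate discrete channels. The converses assume that each class of virtual users is decoded in the order of priorities that the users choose independently.
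\end{abstract}

\section{Introduction}

We consider how many single-user codes each transmitter needs in order to operate a multiple-access channel (MAC) near capacity without coordination. With coordination, two are enough: rate splitting \cite{ru,gruw} and generalized time sharing \cite{rim} reach every point of the dominant face. These methods assign each user a place in the decoding order. A user that does not know who else is transmitting does not know its place.

Cheng \cite{cheng} showed that identical layered transmissions are asymptotically optimal on the Gaussian MAC. Cao and Yeh \cite{cy} developed this approach into \emph{Distributed Rate Splitting} (DRS), in which every user creates $L$ virtual users and the receiver decodes them class by class. They found the optimal power split and proved that its gap $e[L]$ to the maximum equal rate point is $\Theta(1/L)$ \cite[Theorem 4]{cy}. For the discrete memoryless MAC with random switches, they obtained $\Theta(1/L)$ for two users and $O(1/L)$ in general. Later work treats an unknown set of active users by rateless layering \cite{nesw}, or approaches capacity by spatial coupling and iterative demodulation \cite{ts}. To our knowledge, $1/L$ has remained the best rate of convergence for uncoordinated successive decoding.

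The loss arises because a virtual user decoded late in its class sees a better channel than one decoded early, while both must transmit at the worst-case rate. In this paper, each user draws a random label, and each class is decoded in the order of the labels. We correlate the splitting patterns of different labels so that an early user gains more from the classes already decoded. This offsets its early position, whichever other labels are present. Patterns that depend on a user's identity go back to the protocol sequences of Massey and Mathys \cite{mm}. Used in the obvious way, they do not improve the order: $L$ cyclic shifts of a time-division pattern are lossless, but two users pick the same shift with probability $1/L$. The problem is to serve far more than $L$ labels with $L$ virtual users.

In Section~\ref{sec:gau}, we show that on the Gaussian MAC, $O(\log K\log(1/\delta))$ virtual users serve $K$ labels with a rate loss $\delta$. Counting the frames lost to repeated labels, this gives $e[L]=\exp(-\Omega(\sqrt L))$. We prove a matching converse for schemes built from a fixed finite set of layers. In Section~\ref{sec:dmc}, we show that the best order for the two mechanisms of \cite{cy}, switching and Gaussian power splitting, is $1/L^2$. In Section~\ref{sec:var}, we extend the Gaussian construction to discrete channels by splitting short blocks.

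Logarithms are natural, $M\ge2$, and $[n]=\{1,\dots,n\}$. The positive constants $c$ and $C$ may change from line to line. They may depend on the channel, on $M$, and on the set of layers, but never on $K$, $L$, or $\delta$.

\section{$M$-user Gaussian Multiple-access Channel}\label{sec:gau}

\subsection{The Scheme}

The Gaussian MAC is $Y=X_1+\dots+X_M+Z$, with $Z\sim\mathcal N(0,N)$ and input law $P_X=\mathcal N(0,P)$. Our definitions apply to every \emph{symmetric} MAC, meaning one that is invariant under permutations of the inputs and is used with a common input law $P_X$. The target rate is $R^*=\frac1M I(X_1,\dots,X_M;Y)$. In the Gaussian case, $R^*=\frac1{2M}\log(1+MP/N)$.

A DRS scheme has the following parts.
\begin{enumerate}
\item A finite-valued time-sharing variable $Q$. Its values over a frame are fixed in advance and known to everyone.
\item A distribution of labels. For each frame, each user independently draws a label $s$. The receiver knows the labels, as it knows the switches in \cite{cy}. The other users do not.
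\item For each $(s,Q)$, a \emph{splitter}. This is a joint law of $X\sim P_X$ and $U_0,\dots,U_L$, where $U_0$ is constant, $U_{k-1}$ is a function of $U_k$, and $X$ is a function of $U_L$.
\item For each $k\in[L]$, a rate $r_k(s)\ge0$ and a priority $\pi_k(s)$. The priority is uniform on $[0,1]$ when $s$ is random.
\end{enumerate}
Write $U_k$ as a function of $(U_{k-1},V_k)$, where $V_1,\dots,V_L$ are independent and uniform. Virtual user $k$ uses a single-user random code with symbols $V_k$. If $k_j$ virtual users of user $j$ are known, their mutual information with the output is
\[
F(\mathbf k)=I(U_{1,k_1},\dots,U_{M,k_M};Y\mid Q).
\]
This also depends on the labels $s_1,\dots,s_M$.

The receiver takes the classes $k=1,\dots,L$ in turn, and takes each class in increasing order of priority. A virtual user is decoded if its rate is at most the increase in $F$ that it causes. As usual, rates are backed off by an arbitrarily small amount. After a failure, that real user is not decoded further in the frame. We define
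\[
e[L]=R^*-\frac1M\,\E[\text{sum of the decoded rates}].
\]
In the symmetric schemes of \cite{cy}, the splitters and rates depend on neither $s$ nor $Q$.

A \emph{$(K,\delta)$-scheme} has labels uniform on $[K]$, and rates $r_k$ that do not depend on the label and satisfy $\sum_k r_k\ge R^*-\delta$. Each class is decoded in increasing order of label, with ties broken by an independent uniform variable appended to each label. We require that all virtual users be decoded whenever the $M$ labels are distinct. Such a scheme has
\begin{equation}\label{eq:gap}
e[L]\le\delta+\binom M2\frac{R^*}{K}.
\end{equation}
The labels fit in a header of negligible rate. A frame with a repeated label is an erasure visible to the receiver. With an outer erasure code for each virtual user, \eqref{eq:gap} therefore bounds the loss in reliable rate, without feedback. If the users instead have distinct permanent labels in a population of size $K$, the loss is at most $\delta$.

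An \emph{observation} is a random variable jointly distributed with $X$. We identify two observations if the posterior of $X$ has the same law under both. Let $\bot$ be the observation that reveals nothing, and $\top$ the one that reveals $X$. When user $j$ is observed through $A_j$, independently across users, write $F(A_1,\dots,A_M)$ for the mutual information between the observations and $Y$. This function is symmetric. We extend it multilinearly to finite formal combinations of observations, and we denote repeated arguments by exponents. A convex combination corresponds to choosing the observation by a private switch, independent of $X$, and disclosing the choice.

If $A_j'$ refines $A_j$ for $j=1,2$, the chain rule gives
\begin{equation}\label{eq:super}
F(A_1'-A_1,A_2'-A_2,A_3,\dots,A_M)=I(U_1';U_2'\mid Y,U_1,\dots,U_M)\ge0,
\end{equation}
where $U_j$ and $U_j'$ are the observed variables. In particular, the nondecreasing function $F(\mathbf k)$ is supermodular.

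A \emph{dictionary} $\mathcal D$ is a finite set of observations containing $\bot$ and $\top$. A scheme is \emph{over $\mathcal D$} if, given $s$, $Q$, and a private switch disclosed in $U_1$, each $U_k$ belongs to $\mathcal D$. This is the meaning of a fixed finite set of layers.

\subsection{Achievability}

Call a symmetric MAC \emph{indefinite} if, for every $2\le i\le M$ and every nonzero real vector $(c_0,\dots,c_{M-i})$, some combination $v$ of observations with coefficient sum zero satisfies
\begin{equation}\label{eq:indef}
\sum_{a=0}^{M-i}c_aF(v^i,\top^a,\bot^{M-i-a})<0.
\end{equation}
This is the only property of the Gaussian MAC that the construction uses.

\begin{lemma}\label{le:indef}
The Gaussian MAC is indefinite for all $M\ge2$ and $P,N>0$.
\end{lemma}

\textit{Proof:} See Appendix~\ref{app:indef}. \qed

We first show that on an indefinite channel, the mutual information can be perturbed with either sign. Call $f:[0,1]\to\mathbb R$ \emph{admissible} if it is $1$-Lipschitz and $f(0)=f(1)=0$. Let $\mathcal B_i$ be the convex hull of the functions
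\[
(s_1,u_1,\dots,s_i,u_i)\longmapsto\pm\prod_{j=1}^i f_{s_j}(u_j),
\]
where $(f_s)_{s\in[K]}$ is any family of admissible functions.

\begin{lemma}\label{le:perturb}
For an indefinite MAC, there are a dictionary $\mathcal D_0$, a symmetric polynomial $F_0$, and a number $\kappa>0$ with the following property. For every $K$, all $\Psi_i\in\mathcal B_i$ $(2\le i\le M)$, and every grid $0=u_0<\dots<u_L=1$, there are splitters over $\mathcal D_0$ with
\begin{equation}\label{eq:perturb}
F(\mathbf k)=F_0(u_{k_1},\dots,u_{k_M})+\kappa\sum_{B\subseteq[M],\,|B|\ge2}\Psi_{|B|}\big((s_j,u_{k_j})_{j\in B}\big).
\end{equation}
\end{lemma}

\textit{Proof:} A \emph{template} consists of numbers $|t|\le\frac12$ and $0<\alpha\le\frac18$, and a combination $v=\sum_m v_mA_m$ with $\sum_m v_m=0$ and $\sum_m|v_m|=1$. Put $\beta(u)=u(1-u)$ and $b(u)=u+t\beta(u)$. For admissible $f$, define the path of mixtures
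\[
A^f(u)=(1-b-\alpha\beta)\bot+\alpha\sum_m\big(2\beta|v_m|+fv_m\big)A_m+(b-\alpha\beta)\top .
\]
It runs from $\bot$ to $\top$. The weights of the $A_m$ are nonnegative because $|f|\le2\beta$, and their absolute rates of change sum to at most $3\alpha\le\frac38$. The weight of $\bot$ falls, and that of $\top$ rises, at rate at least $\frac12-\alpha\ge\frac38$.

Between two grid points, we can therefore supply every increase in the weight of an $A_m$ from $\bot$. We send every decrease, and the rest of the mass leaving $\bot$, to $\top$. This defines a Markov switch whose only moves are $\bot\to A_m$, $A_m\to\top$, and $\bot\to\top$. All these moves are refinements, so some splitter has observations $A^f(u_0),\dots,A^f(u_L)$.

Include in $Q$ a variable $\zeta$ equal to $1$ with probability $\frac13$ and to $-\frac12$ otherwise. Then $\E\zeta=0$ and $\E\zeta^i>0$ for $i\ge2$. For any $\mathbf u\in[0,1]^M$, multilinearity gives
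\begin{equation}\label{eq:expand}
\E F\big(A^{\zeta f_1}(u_1),\dots,A^{\zeta f_M}(u_M)\big)=P_0(\mathbf u)+\sum_{|B|\ge2}P_{|B|}(\mathbf u_{B^c})\prod_{j\in B}f_j(u_j),
\end{equation}
where
\[
P_i(u_1,\dots,u_{M-i})=\alpha^i\,\E[\zeta^i]\,F\big(v^i,A^0(u_1),\dots,A^0(u_{M-i})\big).
\]
Thus $P_i$ belongs to the finite-dimensional space $\mathcal P_i$ of symmetric polynomials in $M-i$ variables with degree at most two in each.

We claim that the vectors $(P_2,\dots,P_M)$ of all templates generate $\bigoplus_{i\ge2}\mathcal P_i$ as a convex cone. Otherwise some nonzero linear functional $(\Lambda_2,\dots,\Lambda_M)$ is nonnegative on all of them. Take the least $i$ with $\Lambda_i\ne0$, divide by $\alpha^i\E\zeta^i$, and let $\alpha\to0$. The left side of \eqref{eq:indef} is then nonnegative for every $v$, with
\[
c_a=\Lambda_i\Big(\sum_{S\subseteq[M-i],\,|S|=a}\ \prod_{l\in S}b(u_l)\prod_{l\notin S}(1-b(u_l))\Big).
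\]
By indefiniteness, $c_a=0$ for all $a$ and $t$. Hence $\Lambda_i$ annihilates $\prod_l q(u_l)$ whenever $q=xb+y(1-b)$ with $x,y\in\mathbb R$. As $x,y,t$ vary, these $q$ cover an open set of quadratics, so the same holds for every quadratic $q$. Such products span $\mathcal P_i$. Thus $\Lambda_i=0$, a contradiction.

For each $i$ and each sign $\sigma$, some finite mixture of templates therefore has $P_i\equiv\sigma\kappa_{i,\sigma}$ with $\kappa_{i,\sigma}>0$, and $P_{i'}\equiv0$ for the other $i'\ge2$. Let $Q$ select among these $2(M-1)$ mixtures with equal probability. Let $\mathcal D_0$ contain the observations that they use, let $F_0$ be the average of their $P_0$, and put $\kappa=\min\kappa_{i,\sigma}/(2M-2)$.

Given $\Psi_i$, let $Q$ also select the family $(f_s)$ used with mixture $(i,\sigma)$. It chooses among the terms of sign $\sigma$ in $\Psi_i$, with their weights multiplied by $(2M-2)\kappa/\kappa_{i,\sigma}\le1$, and chooses the zero family otherwise. Since $P_0$ does not depend on the family, \eqref{eq:expand} gives \eqref{eq:perturb}. \qed

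Next we construct a perturbation that depends on the order of the labels. It uses the standard comparison of two integers at their first differing bit.

\begin{lemma}\label{le:order}
Let $D=\lceil\log_2K\rceil\ge1$, and let $a$ and $\tau$ be admissible. Some element of $2i^iD^{i-1}\mathcal B_i$ agrees, at distinct labels, with
\begin{equation}\label{eq:order}
\sum_{j=1}^i\Big(\mathbf 1\{s_j=\max_l s_l\}-\frac1i\Big)\tau(u_j)\prod_{l\ne j}a(u_l).
\end{equation}
\end{lemma}

\textit{Proof:} Write the labels in order as $D$-bit strings. Choose a uniform position $m\in[D]$ and an independent random sign for each prefix of length $m-1$. Let $g(s)$ be the sign of the prefix of $s$ if its $m$th bit is $1$, and zero otherwise. Define $g'(s)$ in the same way with bit $0$. Then $\E[g(s)g'(s')]=\mathbf 1\{s>s'\}/D$.

Take independent copies $(g_r,g_r')$ for $2\le r\le i$. Put $\phi_1(s,u)=\tau(u)\prod_r g_r(s)$ and $\phi_r(s,u)=a(u)g_r'(s)$. Summing over the permutations $\varpi$ of $[i]$,
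\[
\E\sum_\varpi\prod_{r=1}^i\phi_r(s_{\varpi(r)},u_{\varpi(r)})
=\frac{(i-1)!}{D^{i-1}}\sum_j\mathbf 1\{s_j=\max_l s_l\}\,\tau(u_j)\prod_{l\ne j}a(u_l).
\]
The left side belongs to $i^i\mathcal B_i$. Indeed, for independent random signs $\sigma_r$, the family $f=\frac1i\sum_r\sigma_r\phi_r$ is admissible, and the left side equals $i^i\,\E[\sigma_1\cdots\sigma_i\prod_j f(s_j,u_j)]$. The term with $1/i$ is handled in the same way, with $g_r$ and $g_r'$ omitted. \qed

\begin{theorem}\label{thm:main}
Consider the Gaussian MAC, or any other indefinite MAC. For all $K\ge M$ and $0<\delta\le\frac12$, there is a $(K,\delta)$-scheme over $\mathcal D_0$ with
\[
L\le C\log K\,\log(1/\delta).
\]
Consequently, for every $L$ there is a scheme over $\mathcal D_0$ with $e[L]\le C\exp(-c\sqrt L)$.
\end{theorem}

\textit{Proof:} Cut $[0,1]$ at the points $2^{-j}$ and $1-2^{-j}$, $j\in[J]$. This gives $2J$ intervals, and adjacent lengths differ by a factor of at most two. Divide each interval into $n$ equal steps to obtain the grid, so that $L=2Jn$. The virtual users of the two outer intervals have rate zero.

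Suppose that the labels are distinct and that step $k$ lies in an inner interval $I$. While class $k$ is being decoded, $k_j=k-1+\xi_j$, where $\xi_j\in\{0,1\}$ indicates that user $j$ has been reached. By symmetry,
\begin{equation}\label{eq:diff}
F_0(u_{k_1},\dots,u_{k_M})=\sum_{B\subseteq[M]}d_{k,|B|}\prod_{j\in B}\xi_j .
\end{equation}
Here $d_{k,i}$ is a mixed difference of order $i$ of a fixed polynomial, so $|d_{k,i}|\le C(|I|/n)^i$. Since users are reached in increasing order of label, $\prod_{j\in B}\xi_j=\xi_{j(B)}$, where $j(B)$ has the largest label in $B$. We will replace this term by the average of the $\xi_j$ over $B$.

Color the inner intervals cyclically with three colors. Fix a color and an order $i\ge2$. On each interval $I$ of that color put $a=|I|$. Let $a$ fall linearly to zero across each of the two neighboring intervals, and put $a=0$ elsewhere. Define $\tau=a\vartheta$, where $\vartheta$ is zero on the left neighbor of $I$, changes linearly by $-d_{k,i}/(\kappa|I|^i)$ over each step $k$ in $I$, and keeps its final value on the right neighbor. Both $a$ and $\tau$ are continuous and vanish at $0$ and $1$. Their Lipschitz constants are at most $2$ and $Cn^{1-i}$, respectively.

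During a step $k$ in an interval of this color, expression \eqref{eq:order} for a set $B$ of $i$ users equals
\begin{equation}\label{eq:corr}
-\frac{d_{k,i}}\kappa\Big(\xi_{j(B)}-\frac1i\sum_{j\in B}\xi_j\Big).
\end{equation}
During any other step it is zero, because $\tau$ is then a constant multiple of $a$ and the coefficients in \eqref{eq:order} sum to zero.

Apply Lemma~\ref{le:order} after rescaling $a$ and $\tau$, and let $\Psi_i$ be the sum over the three colors. Then $\Psi_i\in C(D/n)^{i-1}\mathcal B_i$. If $n$ is a large enough constant multiple of $D$, we have $\Psi_i\in\mathcal B_i$ for every $i$. By \eqref{eq:perturb}, \eqref{eq:diff}, and \eqref{eq:corr}, the resulting splitters satisfy
\[
F(\mathbf k)=d_{k,0}+r_k\sum_{j=1}^M\xi_j,\qquad r_k=\sum_{i=1}^M\frac{d_{k,i}}i\binom{M-1}{i-1},
\]
throughout class $k$. Every virtual user in this class thus increases $F$ by exactly $r_k$, which we take as its rate.

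These rates telescope:
\[
M\sum_k r_k=F_0(1-2^{-J},\dots,1-2^{-J})-F_0(2^{-J},\dots,2^{-J})\ge MR^*-C2^{-J},
\]
since $F_0(0,\dots,0)=0$ and $F_0(1,\dots,1)=MR^*$. Taking $J=O(\log(1/\delta))$ proves the first assertion. For the second, take $\log K$ and $\log(1/\delta)$ to be small multiples of $\sqrt L$, add empty virtual users as needed, and use \eqref{eq:gap}. \qed

\subsection{Converse}

It is natural to ask whether the gap can be made exponentially small in $L$. We show that no dictionary achieves this. The first step, valid on every symmetric MAC, is that a good scheme makes $F$ almost additive in the labels.

For $k\in[L]$ and $\theta\in[0,1]$, let $F_{k,\theta}$ be $F(\mathbf k)$ at the state $k_j=k-1+\mathbf 1\{\pi_k(s_j)\le\theta\}$.

\begin{lemma}\label{le:add}
Let $g$ and $g'$ be bounded functions of a label with mean zero, and let $w$ be a bounded function of $(s_3,\dots,s_M)$. Then
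\[
\big|\E[g(s_1)g'(s_2)\,w\,F_{k,\theta}]\big|\le M^2e[L]\,\|g\|_\infty\|g'\|_\infty\|w\|_\infty .
\]
\end{lemma}

\textit{Proof:} Cap the rate of each virtual user at its increase in $F$ when all other real users are fully known. The cap depends only on its own label. By supermodularity, it does not change the rate of a decoded virtual user. Let $r(\mathbf k)$ be the sum of the capped rates up to state $\mathbf k$.

Fix the labels. Let $\mathbf k^*$ be the receiver's final state, and put $\ell=MR^*-r(\mathbf k^*)$, so that $\E\ell=Me[L]$. Let $\mathbf k$ be the state defining $F_{k,\theta}$. The receiver's actual state at that time is $\mathbf k'=\min(\mathbf k,\mathbf k^*)$. The decoding rule and supermodularity give, respectively,
\[
0\le F(\mathbf k')-r(\mathbf k')\le F(\mathbf k^*)-r(\mathbf k^*),\qquad
0\le F(\mathbf k)-F(\mathbf k')\le MR^*-F(\mathbf k^*).
\]
Hence $0\le F(\mathbf k)-r(\mathbf k')\le\ell$. The undecoded capped rates of any one user sum to at most $MR^*-F(\mathbf k^*)\le\ell$, so $0\le r(\mathbf k)-r(\mathbf k')\le M\ell$. Thus $|F_{k,\theta}-r(\mathbf k)|\le M\ell$. Finally, $r(\mathbf k)$ is a sum of functions of single labels, so $\E[g(s_1)g'(s_2)w\,r(\mathbf k)]=0$. \qed

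Fix a dictionary $\mathcal D$, and regard combinations of its members as vectors in Euclidean space $\mathbb R^{\mathcal D}$. Let $\mathcal C$ be the convex cone generated by the differences $A'-A$ of members such that $A'$ refines $A$.

\begin{lemma}\label{le:strict}
On the Gaussian MAC, $F(T,T,A_3,\dots,A_M)\ge c|T|^2$ for all $T\in\mathcal C$ and all mixtures $A_3,\dots,A_M$ of members of $\mathcal D$.
\end{lemma}

\textit{Proof:} See Appendix~\ref{app:strict}. \qed

\begin{theorem}\label{thm:conv}
For every dictionary $\mathcal D$, there is a constant $C$ such that every scheme over $\mathcal D$ on the Gaussian MAC has $e[L]\ge\exp(-C\sqrt L)$.
\end{theorem}

\textit{Proof:} Suppose that $e[L]\le\varepsilon$, where $\varepsilon>0$ is below a small constant, and put $D=\log(1/\varepsilon)$. It suffices to prove $L\ge cD^2$.

The observation of label $s$ after $k$ classes is a mixture depending on $Q$. Subtract $\bot$ and call the result $x_k(s)$. It lies in the Hilbert space of $\mathbb R^{\mathcal D}$-valued functions of $Q$, with $\|x\|^2=\E|x(Q)|^2$. Put $\bar x_k=\E_s x_k(s)$. Then $\|\bar x_0\|=0$ and $\|\bar x_L\|=\sqrt2$. We will show that
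\begin{equation}\label{eq:growth}
\|\bar x_k-\bar x_{k-1}\|\le\frac{C\,\Gamma}D,\qquad\text{where }\Gamma=\max\{\|\bar x_{k-1}\|,\|\bar x_k\|,\varepsilon^{1/8}\}.
\end{equation}
It follows that $\max\{\|\bar x_k\|,\varepsilon^{1/8}\}$ grows by a factor of at most $1+C/D$ per class. Since it grows from $\varepsilon^{1/8}$ to $\sqrt2$, we obtain $L\ge cD^2$.

Fix $k$. For an interval $I\subseteq[0,1]$ with $|I|\ge\varepsilon^{1/8}$, let $x_I$ and $T_I$ be the means of $x_{k-1}(s)$ and $x_k(s)-x_{k-1}(s)$ given $\pi_k(s)\in I$. Both take values in $\mathcal C$. Put $g_I=\mathbf 1\{\pi_k\in I\}/|I|$. If users $3,\dots,M$ have mean observation $\bar A(Q)$, define the symmetric bilinear form
\[
B(x,y)=\E F\big(x(Q),y(Q),\bar A(Q)^{M-2}\big).
\]
Uniformly in $\bar A$, we have $|B(x,y)|\le C\|x\|\|y\|$. By Lemma~\ref{le:strict}, also $B(x,x)\ge c\|x\|^2$ when $x$ takes values in $\mathcal C$.

\emph{Step 1: the conditional means are bounded.} Apply Lemma~\ref{le:add} with $g=g'=g_I-1$, $w=1$, and $\theta=0$. This gives $B(x_I-\bar x_{k-1},x_I-\bar x_{k-1})\le C\varepsilon^{3/4}$, and hence
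\[
c\|x_I\|^2\le C\|x_I\|\|\bar x_{k-1}\|+C\varepsilon^{3/4}.
\]
The same argument at $\theta=1$ applies to $x_I+T_I$. Therefore $\|x_I\|,\|T_I\|\le C_0\Gamma$ for a constant $C_0$. Divide all these vectors by $C_0\Gamma$, so that their norms are at most one.

\emph{Step 2: they fluctuate at every scale.} Fix one half of $[0,1]$. Choose $w\le2^{M-2}$ so as to condition the priorities of users $3,\dots,M$ to lie in the other half. Then $B$ does not change as $\theta$ crosses the chosen half.

Let $I$ lie in this half and have consecutive thirds $I_0,I_1,I_2$ of length at least $\varepsilon^{1/8}$. Write $T_j=T_{I_j}$ and $y=x_{I_0}-x_{I_1}$. Apply Lemma~\ref{le:add} with $g=g'=g_{I_0}-g_{I_1}$ at both ends of $I_0$. Apply it also with the same $g$ and with $g'=g_{I_2}-g_{I_1}$ at both ends of $I_2$, and subtract. After our normalization, the three quantities
\[
B(y,y),\qquad B(y+T_0,y+T_0),\qquad B(y+T_0-T_1,T_2)
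\]
are all $O(\sqrt\varepsilon)$. Combining them,
\begin{equation}\label{eq:tri}
B(T_0,T_0)=-2B(y,T_0-T_2)+2B(T_0-T_1,T_2)+O(\sqrt\varepsilon).
\end{equation}
Put
\[
a=\|T_I\|^2,\quad b=\|x_I\|^2,\quad\alpha=\tfrac13\sum_j\|T_j-T_I\|^2,\quad\beta=\tfrac13\sum_j\|x_{I_j}-x_I\|^2.
\]
The bounds on $B$ turn \eqref{eq:tri} into $a\le C(\sqrt{\alpha\beta}+\sqrt{\alpha a}+\alpha+\sqrt\varepsilon)$. If $a\ge\frac12\varepsilon^{1/4}$, then either $\alpha\ge ca$ or $\alpha\beta\ge ca^2$. Since $a\le1$, both cases give
\begin{equation}\label{eq:gain}
\alpha/a+\beta\ge c\sqrt a .
\end{equation}

\emph{Step 3: iteration.} Define $\Omega(I)=a^2/(2-b)$, so that $a^2/2\le\Omega(I)\le a^2\le1$. This is a convex function of $(a,b)$, and the average of $(a,b)$ over the three thirds is $(a+\alpha,b+\beta)$. By \eqref{eq:gain}, some third satisfies
\[
\Omega(I_j)\ge\Omega(I)(1+\alpha/a)(1+\beta/2)\ge\Omega(I)\big(1+c\,\Omega(I)^{1/4}\big).
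\]
Thus $\Omega^{-1/4}$ decreases by at least a positive constant.

Start with the chosen half. If $a\ge\varepsilon^{1/4}$ there, the condition for \eqref{eq:gain} persists because $\Omega$ increases. We can then iterate at least $cD$ times before the intervals become too short. Since $\Omega^{-1/4}$ stays positive, the half has $\sqrt a\le C/D$. This bound also holds if $a<\varepsilon^{1/4}$. Undoing the normalization and averaging over the two halves proves \eqref{eq:growth}. \qed

\begin{corollary}
On the Gaussian MAC, the optimal gap over any dictionary containing $\mathcal D_0$ is $\exp(-\Theta(\sqrt L))$ as $L\to\infty$.
\end{corollary}

\section{$M$-user Discrete Memoryless MAC}\label{sec:dmc}

We now consider \emph{switching schemes}, in which each transmitted symbol belongs to one virtual user. These are the schemes over $\{\bot,\top\}$. The results apply to every symmetric discrete memoryless MAC, and also to the Gaussian MAC with Gaussian codebooks. Put $J_m=I(X_1,\dots,X_m;Y)$, with $J_0=0$. If the input of user $j$ is known with probability $x_j$, independently across users, the mutual information is
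\[
\Phi(x_1,\dots,x_M)=\sum_{S\subseteq[M]}J_{|S|}\prod_{j\in S}x_j\prod_{j\notin S}(1-x_j).
\]

\subsection{Correlated Switches}

With independent switches, the loss in a class is proportional to the square of its probability. We cancel this square by adding a component with a complex step. Complex steps serve a similar purpose in numerical splitting methods \cite{ccdv}, and signed mixtures of product laws are familiar from finite exchangeability \cite{ks}.

\begin{theorem}\label{thm:switch}
For $L\ge22$ and $M\le K\le(L-2)^2/20$, there is a switching $(K,C/L^2)$-scheme. Its switches depend only on $K$ and $L$. Consequently, switching achieves $e[L]=O(1/L^2)$.
\end{theorem}

\textit{Proof:} Put $n=L-2$ and $h=\pi/n$. With $\mathrm i=\sqrt{-1}$, define for $0\le k\le n$
\[
z_k=\sin^2\frac{h(k+(-1)^k\mathrm i)}2,\qquad p_k=\frac12\Big(1-\frac{\cos kh}{\cosh h}\Big).
\]
Then $|z_k|=p_k\cosh h$ and $|1-z_k|=(1-p_k)\cosh h$. Writing $w_k=\sin((k-\frac12)h)$, the increments from $k-1$ to $k$ are
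\[
\Delta z_k=w_k\sin\big(h/2+(-1)^k\mathrm ih\big),\qquad\Delta p_k=\frac{w_k\sin(h/2)}{\cosh h}>0.
\]
We have $|\sin(h/2\pm\mathrm ih)|^2=\sin^2(h/2)+\sinh^2h$, $h\le\pi/20$, and $Kh^2\le\pi^2/20$. Hence
\begin{equation}\label{eq:dom}
|\Delta z_k|\le2.25\,\Delta p_k\cosh h,\qquad\cosh^Kh\le\exp(\pi^2/40)<1.28 .
\end{equation}
Expanding in $h$ gives the cancellation
\begin{equation}\label{eq:cancel}
\tfrac34(\Delta p_k)^2+\tfrac14\operatorname{Re}\big[(\Delta z_k)^2\big]=O(h^4).
\end{equation}

Let $\operatorname{Ber}(z)$ give mass $z$ to $1$ and mass $1-z$ to $0$. For $\mathbf m\in\{0,\dots,n\}^K$, define on $\{0,1\}^K$
\[
\mu_{\mathbf m}=\frac34\bigotimes_s\operatorname{Ber}(p_{m_s})+\frac14\operatorname{Re}\bigotimes_s\operatorname{Ber}(z_{m_s}).
\]
The modulus of the second product is $\cosh^Kh$ times the first, so $\mu_{\mathbf m}$ is a probability law. Raising $m_s$ from $k-1$ to $k$ moves mass from value $0$ to value $1$ in coordinate $s$. As a measure on the other coordinates, the mass moved is
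\[
\frac34\Delta p_k\bigotimes_{s'\ne s}\operatorname{Ber}(p_{m_{s'}})+\frac14\operatorname{Re}\Big[\Delta z_k\bigotimes_{s'\ne s}\operatorname{Ber}(z_{m_{s'}})\Big].
\]
It is nonnegative by \eqref{eq:dom}, because $2.25\cdot1.28<3$. It does not exceed the mass available, because the new law is nonnegative. So the change is realized by a Markov step that can only turn bit $s$ from $0$ to $1$.

Start from $\mu_{\mathbf 0}$ and make $n$ sweeps, each raising $m_1,\dots,m_K$ in this order. Let $S_s$ be the sweep in which bit $s$ turns on. Put $S_s=0$ if it starts on, and $S_s=n+1$ if it never turns on. Take $Q=(S_1,\dots,S_K)$. Number the virtual users $0,\dots,n+1$, and let label $s$ transmit the symbol of virtual user $S_s$. The first and last virtual users have rate zero.

For distinct labels, every state visited while decoding classes $1,\dots,n$ is the restriction of some $\mathbf m$ in these sweeps. At such a state,
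\[
F=\tfrac34\Phi(p_{k_1},\dots,p_{k_M})+\tfrac14\operatorname{Re}\Phi(z_{k_1},\dots,z_{k_M}).
\]
Let $I_{k,j}$ be the increase caused by the $j$th user in class $k$. It does not depend on the labels. Since $\Phi$ is symmetric and affine in each variable,
\[
I_{k,j+1}-I_{k,j}=\tfrac34(\Delta p_k)^2\,\partial_1\partial_2\Phi(\cdots)+\tfrac14\operatorname{Re}\big[(\Delta z_k)^2\,\partial_1\partial_2\Phi(\cdots)\big],
\]
where all arguments are within $O(h)$ of $p_k$. By \eqref{eq:cancel}, this difference is $O(h^3)$.

Take $r_k=\min_jI_{k,j}$. The numbers $p_0$, $z_0$, $1-p_n$, and $1-z_n$ are $O(h^2)$, so $\sum_{k,j}I_{k,j}=MR^*-O(h^2)$. Therefore $\sum_kr_k\ge R^*-O(h^2)-O(nh^3)=R^*-O(L^{-2})$. The last assertion follows from \eqref{eq:gap}. \qed

\subsection{Optimality of the Order $1/L^2$}

\begin{theorem}\label{thm:quad}
We have $e[L]\ge c/L^2$ in each of the following cases:
\begin{enumerate}
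\item[(a)] switching schemes on a symmetric MAC for which $J_0,\dots,J_M$ is strictly convex;
\item[(b)] schemes on the Gaussian MAC in which every posterior of $X$ is Gaussian with variance in $[0,P]$;
\item[(c)] arbitrary schemes on the binary adder channel $Y=X_1+X_2$ with uniform inputs.
\end{enumerate}
In each case the optimal gap is therefore $\Theta(1/L^2)$.
\end{theorem}

Case (b) covers all power splits, including those that vary with the label and with time. Non-Gaussian layers are thus necessary in Theorem~\ref{thm:main}.

\textit{Proof:} In each case we find a measure of progress $m_k(s)$, with $m_0=0$ and $m_L=1$, such that
\begin{equation}\label{eq:coer}
\E[g(s_1)g(s_2)F_{k,\theta}]\ge c\,\big(\E[g(s)m_{k,\theta}(s)]\big)^2
\end{equation}
for bounded $g$ with mean zero. Here $m_{k,\theta}$ equals $m_k$ if $\pi_k\le\theta$, and $m_{k-1}$ otherwise.

To see that this suffices, choose $k$ with $\E[m_k-m_{k-1}]\ge1/L$. Let $g=1$ if $\pi_k\le\frac12$ and $g=-1$ otherwise, and put $\psi(\theta)=\E[g\,m_{k,\theta}]$. Then $2\psi(\frac12)-\psi(0)-\psi(1)\ge1/L$, so $|\psi(\theta)|\ge1/(4L)$ for some $\theta$. Lemma~\ref{le:add} and \eqref{eq:coer} give the lower bound. The matching upper bound is Theorem~\ref{thm:switch}.

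(a) Let $x(s,Q)$ be the probability that the input is known, and let $m$ be its mean over $Q$. On $[0,1]^M$, the derivative $\partial_1\partial_2\Phi$ is an average of second differences of $J_m$, so it is at least $c$. The left side of \eqref{eq:coer} is therefore at least $c\,\E\big[(\E[gx\mid Q])^2\big]$. Jensen's inequality gives \eqref{eq:coer}.

(b) Let $t_j$ be the posterior variance of user $j$. Then $F=MR^*-\frac12\E\log(1+\sum_jt_j/N)$. Since
\[
\log(1+x/N)=\int_0^\infty\mathrm e^{-\lambda N}(1-\mathrm e^{-\lambda x})\frac{d\lambda}\lambda,
\]
the left side of \eqref{eq:coer} equals
\[
\frac12\int_0^\infty\mathrm e^{-\lambda N}\,\E\Big[\big(\E[g\,\mathrm e^{-\lambda t}\mid Q]\big)^2\big(\E[\mathrm e^{-\lambda t}\mid Q]\big)^{M-2}\Big]\frac{d\lambda}\lambda .
\]
Restrict to $1\le\lambda\le2$, and use $t\le P$ and Jensen's inequality. The result is at least $c(\E[g\,q(t)])^2$, where $q(t)=\int_1^2\mathrm e^{-\lambda t}d\lambda$. Take $m=(\E[q(t)\mid s]-q(P))/(q(0)-q(P))$.

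(c) Suppose that the posterior probabilities of input $1$ are $p$ and $q$. Then $H(Y)=H(X_1)+H(X_2)-G(p,q)$, where
\[
G(p,q)=H(X_1,X_2\mid Y)=\varphi\big(p(1-q),q(1-p)\big)
\]
and
\[
\varphi(a,b)=(a+b)\log(a+b)-a\log a-b\log b=\int_0^\infty(1-\mathrm e^{-\lambda a})(1-\mathrm e^{-\lambda b})\frac{d\lambda}{\lambda^2}.
\]
The two expressions for $\varphi$ agree because they vanish on the axes and have mixed derivative $1/(a+b)$. By homogeneity, $G(p,q)=\langle\phi_p,\phi_q\rangle$ in $L^2(d\lambda/\lambda^2)$, where $\phi_p(\lambda)=(1-p)(1-\mathrm e^{-\lambda p/(1-p)})$ and $\phi_1=0$. The left side of \eqref{eq:coer} is thus $\E\|\E[g\,\phi_p\mid Q]\|^2$. By the Jensen and Cauchy--Schwarz inequalities, it is at least $(\E[g\,G(p,\frac12)])^2/G(\frac12,\frac12)$. Take $m=1-\E[G(p,\frac12)\mid s]/G(\frac12,\frac12)$. \qed

\section{A Variation: Splitting Blocks of Fixed Length}\label{sec:var}

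By Theorem~\ref{thm:quad}(c), the Gaussian result does not extend to all discrete channels with symbolwise splitters. It does extend if a splitter acts on $d$ symbols at a time, where $d$ is independent of $L$ and of the code length.

We use the following result of Yassaee, Aref, and Gohari \cite[Theorem 1]{yag}. Take $d$ independent copies of discrete variables $(X_1,\dots,X_i,W)$, and bin each $X_j^d$ independently at random at rate $\rho_j$. Suppose that $\sum_{j\in S}\rho_j<H(X_S\mid W)$ for every nonempty $S$. Then, as $d\to\infty$, the bin indices become jointly uniform and independent of $W^d$ in expected total variation.

\begin{theorem}\label{thm:block}
Consider a symmetric discrete memoryless MAC for which $J_0,\dots,J_M$ is strictly convex. For some $d$, its $d$-fold extension is indefinite. Hence Theorem~\ref{thm:main} holds with splitters acting on blocks of length $d$.
\end{theorem}

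\textit{Proof:} Fix $2\le i\le M$. For $0\le a\le M-i$, put $W_a=(Y,X_{i+1},\dots,X_{i+a})$ and $\eta_a(m)=H(X_1,\dots,X_m\mid W_a)$. By symmetry,
\[
\eta_a(m)=\sum_{j=a}^{a+m-1}\big(H(X)-J_{j+1}+J_j\big),\qquad0\le m\le i.
\]
The summands are nonnegative and strictly decreasing. Thus $\eta_a$ is strictly concave, and the numbers $\eta_a(i)$ are positive and distinct.

Let $A_\rho$ disclose a random binning of $X^d$ into $\lfloor d\rho/\log2\rfloor$ bits, together with the bin index. Suppose that the ratios of $\rho_1,\dots,\rho_i>0$ are close enough to one. We claim that the joint entropy of the indices, given the binnings and $W_a^d$, is
\[
d\min\Big\{\sum_j\rho_j,\ \eta_a(i)\Big\}+o(d).
\]
The upper bound is immediate. For the lower bound, keep a fraction $\lambda<\min\{1,\eta_a(i)/\sum_j\rho_j\}$ of the bits of each index. By strict concavity, the rates $\lambda\rho_j$ satisfy the hypotheses of the quoted theorem. The retained bits therefore have conditional entropy $d\lambda\sum_j\rho_j-o(d)$, which proves the claim.

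Up to terms that each depend on at most one $\rho_j$, it follows that
\[
\frac1dF(A_{\rho_1},\dots,A_{\rho_i},\top^a,\bot^{M-i-a})=\Big(\eta_a(i)-\sum_j\rho_j\Big)^++o(1).
\]
The omitted terms vanish on $v^i$ when $v$ has coefficient sum zero.

Fix $a$ and a small $\gamma>0$. Put $\rho^{(m)}=\eta_a(i)/i+\gamma(m-2/i)$ and
\[
v=A_{\rho^{(0)}}+tA_{\rho^{(1)}}-(1+t)A_{\rho^{(2)}} .
\]
Then $d^{-1}F(v^i,\top^a,\bot^{M-i-a})\to\gamma(2+it)$. For $a'\ne a$ the corresponding limit is zero, because the positive part is affine on the rates in use. With $t=0$ and $t=-4/i$, the limiting vectors are $\pm2\gamma$ times the $a$th coordinate vector. For large $d$, these finitely many vectors, taken over all $a$, therefore generate $\mathbb R^{M-i+1}$ as a convex cone. This gives \eqref{eq:indef}, and one $d$ serves for all $i$. \qed

\section{Concluding Remarks}

Random labels improve the convergence of DRS from $\Theta(1/L)$ to $\Theta(1/L^2)$ with switching or Gaussian power splitting. With a suitable finite dictionary, they improve it to $\exp(-\Theta(\sqrt L))$ on the Gaussian MAC. The costs are an outer erasure code and sequential decoding within each class.

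The switches of Theorem~\ref{thm:switch} are explicit. The constants in Theorems~\ref{thm:main} and~\ref{thm:block} come from a separation argument, and we make no claim about their size. Our converses leave open dictionaries that grow with $L$, decoding orders that interleave the classes, and orders that are not determined by individual priorities.

\appendices
\section{Proof of Lemma~\ref{le:indef}}\label{app:indef}

Let $\mu$ be a finitely supported law on $\mathbb R$. Its convolution with the uniform law on $[0,1]$ has a bounded density of compact support. For some $\epsilon>0$, we can therefore generate $X\sim\mathcal N(0,P)$ as follows. With probability $\epsilon$, add a uniform shift to a sample from $\mu$ and disclose the shift. Otherwise, draw $X$ from the remaining law and disclose $X$. Disclose also which case occurred, and call this observation $A_\mu$.

The combination $[\mu]=\top+(A_\mu-\top)/\epsilon$ has coefficient sum one. Let $Z_t\sim\mathcal N(0,t)$ and $t_a=N+(M-i-a)P$. For an independent $X'\sim\mu$, put $E_t(\mu)=H(X'\mid X'+Z_t)$. Differential entropy is invariant under translation, so with $\mu=\mu_1*\dots*\mu_i$,
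\[
F([\mu_1],\dots,[\mu_i],\top^a,\bot^{M-i-a})=h(Y)-h(Z_{t_a})-H(\mu)+E_{t_a}(\mu).
\]
Work with formal combinations of finitely supported laws, with convolution as the product and the point mass at zero as the unit $1$. Extend
\[
\mathcal H(\mu)=\sum_ac_aE_{t_a}(\mu)-\bar c\,H(\mu),\qquad\bar c=\sum_ac_a,
\]
linearly to these combinations. It suffices to find $v$ with coefficient sum zero and $\mathcal H(v^i)<0$, where $v^i$ is now a convolution power. We will use that the nonconstant coefficients of $(1-x)^i$ sum to $-1$.

We need two facts about a law $\mu$ supported on $\tau\mathbb Z$. Write $Z_t=\tau G+R$, where $G$ is the integer nearest to $Z_t/\tau$, and put $\chi_t(\tau)=H(G\mid R)$. Observing $X'+Z_t$ is the same as observing $(X'+\tau G,R)$. Hence
\[
E_t(\mu)=\chi_t(\tau)-I(G;X'+\tau G\mid R).
\]
First, $0\le E_t(\mu)\le H(G)<\infty$. Second, $E_t(\mu_n)\to\chi_t(\tau)$ if the total variation distance between $\mu_n$ and its shift by $\tau$ tends to zero. Indeed, the subtracted term is at most
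\[
I(G;X'+\tau G)=\sum_gp_g\,D(P_{X'+\tau g}\|P_{X'+\tau G}),\qquad p_g=\mathsf P(G=g).
\]
In each divergence, the likelihood ratio is at most $1/p_g$ and the total variation distance tends to zero. Each term thus tends to zero and is at most $p_g\log(1/p_g)$, so dominated convergence applies.

Let $\ell_b$ be uniform on $\{0,b,\dots,(n-1)b\}$, and let $n\to\infty$.

\emph{Case 1: $\bar c\ne0$.} Put $b=2in$. Consider a product of $\ell_1,\ell_b,\ell_{b+1}$ with exponents at most $i$, in which $m$ distinct factors occur. Its entropy is $\min(m,2)\log n+O(1)$. For the upper bound, its support has at most $(2in)^{\min(m,2)}$ points. For the lower bound, the product of two distinct factors is uniform on $n^2$ points, and convolution cannot reduce entropy. The terms $E_{t_a}$ are bounded. It follows that
\[
\mathcal H\big((1-\ell_1)^i\big)=\bar c\log n+O(1),\qquad
\mathcal H\big((1-\ell_1)^i(1-\ell_b)^i(1-\ell_{b+1})^i\big)=-\bar c\log n+O(1),
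\]
where the second identity uses $-3+3\cdot2-2=1$. One of the two is negative for large $n$.

\emph{Case 2: $\bar c=0$.} Put $\chi=\sum_ac_a\chi_{t_a}$. We have $\chi_t(\tau)=\chi_1(\tau/\sqrt t)$ and $\chi_1>0$. The bound $\chi_1\le H(G)$ shows that $\chi_1$ grows at most logarithmically at zero and decays faster than any power at infinity. For $q>0$, therefore,
\[
\int_0^\infty\chi(\tau)\tau^{q-1}d\tau=\Big(\sum_ac_at_a^{q/2}\Big)\int_0^\infty\chi_1(\tau)\tau^{q-1}d\tau,
\]
and the last integral is finite and positive. Since the $t_a$ are distinct, the right side is nonzero for some $q$. Fix $\tau$ with $\chi(\tau)\ne0$.

Let $m$ be a positive integer. A product of positive powers of $\ell_{m\tau}$ and $\ell_{(m+1)\tau}$ is asymptotically invariant under shifts by $m\tau$ and $(m+1)\tau$, and hence under the shift by $\tau$. The second fact above gives
\begin{align*}
\mathcal H\big((1-\ell_\tau)^i\big)&\to-\chi(\tau),\\
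\mathcal H\big((1-\ell_{m\tau})^i(1-\ell_{(m+1)\tau})^i\big)&\to\chi(\tau)-\chi(m\tau)-\chi((m+1)\tau).
\end{align*}
For large $m$, these limits have opposite signs. \qed

\section{Proof of Lemma~\ref{le:strict}}\label{app:strict}

The cone $\mathcal C$ has finitely many generators, and all cross terms between them are nonnegative by \eqref{eq:super}. By multilinearity, it suffices to show that \eqref{eq:super} is positive when users $1$ and $2$ undergo the same strict refinement $U\to U'$.

Choose $\varphi:\mathbb R\to[0,1]$ such that $\Delta=\E[\varphi(X)\mid U']-\E[\varphi(X)\mid U]$ is not almost surely zero. Let $\mu_u$ be the posterior given $U=u$, and define the signed measure $a_u(\cdot)=\E[\Delta\mathbf 1\{X\in\cdot\}\mid U=u]$. Then $|a_u|\le\mu_u$.

Suppose that \eqref{eq:super} is zero. Fix a typical value of $(U_3,\dots,U_M)$, and let $\nu$ be the conditional density of $X_3+\dots+X_M+Z$. Given $(U_1,U_2)=(u,u')$, the variables $\Delta_1$ and $\Delta_2$ are independent and centered. By assumption, they remain independent given $Y$. Thus, for almost every pair $(u,u')$,
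\[
0=\E[\Delta_1\Delta_2\mid u,u']=\int\frac{(a_u*\mu_{u'}*\nu)(\mu_u*a_{u'}*\nu)}{\mu_u*\mu_{u'}*\nu}.
\]

The integral is continuous in the four probability measures $\mu_u\pm a_u$ and $\mu_{u'}\pm a_{u'}$. Indeed, convolution with $\nu$ turns weak convergence into $L^1$ convergence, and $(p,q,r)\mapsto pq/r$ is Lipschitz on $\{|p|,|q|\le r\}$. The integral therefore vanishes on the square of the support of the law of $(\mu_U+a_U,\mu_U-a_U)$. Evaluating on the diagonal gives $a_u*\mu_u*\nu=0$ for almost every $u$.

Almost surely, $\mu_u$ and $\nu$ have all exponential moments, so their Fourier transforms have only isolated zeros. Hence $a_u=0$. But then $\E\Delta^2=\E[\Delta\varphi(X)]=0$, a contradiction. \qed

\begin{thebibliography}{11}

\bibitem{ru} B. Rimoldi and R. Urbanke, ``A rate-splitting approach to the Gaussian multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 2, 1996.

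\bibitem{gruw} A. J. Grant, B. Rimoldi, R. L. Urbanke, and P. A. Whiting, ``Rate-splitting multiple access for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 3, 2001.

\bibitem{rim} B. Rimoldi, ``Generalized time sharing: A low-complexity capacity-achieving multiple-access technique,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 6, 2001.

\bibitem{cheng} R. S. Cheng, ``Stripping CDMA---an asymptotically optimal coding scheme for $L$-out-of-$K$ white Gaussian channels,'' in \emph{Proc. IEEE GLOBECOM}, 1996.

\bibitem{cy} J. Cao and E. M. Yeh, ``Asymptotically optimal multiple-access communication via distributed rate splitting,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 1, 2007; arXiv:cs/0605041.

\bibitem{nesw} U. Niesen, U. Erez, D. Shah, and G. W. Wornell, ``Rateless codes for the Gaussian multiple access channel,'' in \emph{Proc. IEEE GLOBECOM}, 2006.

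\bibitem{ts} D. Truhachev and C. Schlegel, ``Coupling data transmission for multiple-access communications,'' arXiv:1209.5785.

\bibitem{mm} J. L. Massey and P. Mathys, ``The collision channel without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, no. 2, 1985.

\bibitem{ccdv} F. Castella, P. Chartier, S. Descombes, and G. Vilmart, ``Splitting methods with complex times for parabolic equations,'' \emph{BIT Numer. Math.}, vol. 49, 2009.

\bibitem{ks} G. J. Kerns and G. J. Sz\'ekely, ``De Finetti's theorem for abstract finite exchangeable sequences,'' \emph{J. Theoret. Probab.}, vol. 19, 2006.

\bibitem{yag} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014; arXiv:1203.0730.

\end{thebibliography}
\end{document}
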